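\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\Rm}{{\mathrm{Rm}}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{Trajectory-independent observer errors come from symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear observers, observers with output injection and invariant observers on Lie groups can all obey an error equation in which the trajectory of the system does not appear. We determine, locally, the observable analytic systems for which this is possible. No group, error function or observer dimension is prescribed; we ask that the state error determine the state and that some output error be a function of it. Such an observer exists if and only if the system has a transitive family of symmetries modulo output injection. This is tested by a finite sequence of linear problems, which also produces the observer. For full-order observers with an invariant frame the condition is a non-commutative form of the Krener--Isidori theorem, and the state space is locally a Lie group. Three examples are treated. In particular, a mechanical system with a complete metric and measured positions has such an observer exactly when the metric is locally symmetric, and position-aided inertial navigation with a gyro bias has none. We also settle the almost global convergence conjecture of Bonnabel, Martin and Rouchon: it holds for their numerical gains and fails for other locally stable gains.
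\end{abstract}

\section{Introduction}

When the estimation error of an observer obeys an equation $\dot\eta=\Upsilon(\eta,u)$ that does not contain the state, one convergence analysis serves for every trajectory. Two theories provide this property for non-linear systems. Krener and Isidori~\cite{KI} and Krener and Respondek~\cite{KR} obtain it for systems that are linear up to output injection. Bonnabel, Martin and Rouchon~\cite{BMR,BMR2} obtain it from a symmetry group. The second approach was developed in~\cite{LTM} and extended to group-affine systems by Barrau and Bonnabel~\cite{BB}. It starts from a group supplied by the designer. When no suitable group is found, as for inertial navigation with sensor biases~\cite{Forn}, it does not say whether some other error function or some larger observer would succeed.

This paper proves the converse that answers this question. An observable analytic system has a finite-dimensional observer with trajectory-independent error, in the sense of definition~\ref{def:obs}, if and only if there are vector fields $X_1,\dots,X_d$ which span the tangent space, project to the output space, and satisfy
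\begin{equation}\label{eq:closure}
[X_i,X_l]=\sum_k c_{il}^k(y)\,X_k,\qquad [f(\cdot,u),X_i]=\sum_k b_i^k(u,y)\,X_k
\end{equation}
(theorem~\ref{thm:main}). The coefficients may depend on the measured output $y$, but not on the rest of the state. Such fields are found by solving linear equations. One such observer, even a divergent one, yields a family with free gains (theorem~\ref{thm:poles}). When $d=n$ the state space is locally a Lie group, and the dynamics satisfies the group-affine identity along the stabilizer of the output only (theorem~\ref{thm:full}). This class contains those of Krener--Isidori and of Barrau--Bonnabel, and is larger than their union.

Section~\ref{sec:theory} contains the theory. Section~\ref{sec:examples} applies it to attitude estimation with a gyro bias, to mechanical systems (theorem~\ref{thm:mech}) and to inertial navigation (theorem~\ref{thm:nogo}). It ends with the conjecture of~\cite{BMR} on almost global convergence (theorem~\ref{thm:conj}).

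Earlier converse results fix part of the structure in advance. In~\cite{BB} the group and the error are given. Liu and Shen~\cite{LS} start from a connection on the state space. Van Goor and Mahony~\cite{vGM} leave the error function and the dimension free, but require the uncorrected error to be constant and do not involve the output. They show that the system must then generate a finite-dimensional Lie algebra. Our condition (P1) below is taken from their work, and we also use their idea of differentiating the error with respect to the observer state. The weak symmetries of Welde, Link and van Goor~\cite{WLG} correspond to relations~\eqref{eq:closure} with coefficients independent of $y$, for a given group action. The filtration by output derivatives used below is closely related to the polynomial condition of~\cite{KR}.

\section{Trajectory-independent errors and symmetries}\label{sec:theory}

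\subsection{Pre-observers with trajectory-independent error}

Consider the system
\begin{equation}\label{eq:sys}
\dot x=f(x,u),\qquad y=h(x),\qquad x\in\RR^n,\quad y\in\RR^p,
\end{equation}
near a point $x_0$, which need not be an equilibrium. The input $u$ is known, and we write $f_u=f(\cdot,u)$. All maps are real analytic for each $u$. All statements of this section are local.

\begin{defn}\label{def:obs}
A \emph{trajectory-independent pre-observer} near $x_0$ is a system $\dot z=F(z,u,y)$, with $z$ near $0$ in some $\RR^d$, together with a state error $\eta(z,x)\in\RR^n$, $\eta(0,x_0)=0$, such that:
\begin{itemize}
\item[(P1)] at $(0,x_0)$, $\partial_x\eta$ is invertible and $\partial_z\eta$ has rank $n$;
\item[(P2)] $\varepsilon(\eta(z,x))=E(z,h(x))$ for some map $E$ and some submersion $\varepsilon:\RR^n\to\RR^p$;
\item[(P3)] $\partial_z\eta\,F(z,u,h(x))+\partial_x\eta\,f(x,u)=\Upsilon(\eta(z,x),u)$ for some $\Upsilon$ with $\Upsilon(0,u)=0$.
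\end{itemize}
\end{defn}

The estimate $\hat x$ is the solution of $\eta(z,\hat x)=0$. Condition (P3) reads $\dot\eta=\Upsilon(\eta,u)$. As in~\cite{BMR}, the word pre-observer indicates that convergence is not required. Condition (P2) says that an output error $E$, which the observer can compute, is a function of the state error. It holds for the Krener--Isidori observer and for the car and navigation observers of~\cite{BMR}. We show in section~\ref{sec:method} that it holds whenever a non-linear gain can be chosen freely.

\subsection{Basic assumptions}

The map $h$ is a submersion, so that $y_1,\dots,y_p$ can be used as coordinates. The fields $f_u$ span a finite-dimensional real vector space, as for control-affine systems. Let $f_j=f_{u_j}$, $1\le j\le m$, be a basis of it. Vector fields act on functions as derivations.

Let $\cR$ be the ring of analytic germs at $x_0$ that depend only on $y$. It is Noetherian. Set $\cO_0=\cR$, and let $\cO_{k+1}$ be the $\cR$-module generated by $\cO_k$ and the sets $f_j\cO_k$. If functions $g_a$ generate $\cO_k$, then the $g_a$, $f_jg_a$ and $(f_jy_l)g_a$ generate $\cO_{k+1}$. Hence each $\cO_k$ is finitely generated.

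We assume that the system is \emph{observable}: for some $\nu$ there are $g_1,\dots,g_n\in\cO_\nu$ with $dg_1\wedge\dots\wedge dg_n\not\equiv0$. This is the rank condition of~\cite{HK} at generic points.

\subsection{Symmetries modulo output injection}

A vector field $X$ is \emph{projectable} if $X\cR\subset\cR$. Its flow then maps level sets of $h$ to level sets of $h$. For a set $\fg$ of vector fields, $\cR\fg$ is the $\cR$-module that it generates. The set is \emph{transitive} if its values at $x_0$ span $\RR^n$.

\begin{defn}
A set $\fg$ of projectable vector fields is a family of \emph{symmetries modulo output injection} if $[X,X']\in\cR\fg$ and $[f_j,X]\in\cR\fg$ for all $X,X'\in\fg$ and all $j$.
\end{defn}

For a finite set this is~\eqref{eq:closure}. The module $\cR\fg$ is closed under brackets, because
\begin{equation}\label{eq:leib}
[\alpha X,\beta X']=\alpha\beta[X,X']+\alpha(X\beta)X'-\beta(X'\alpha)X .
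\end{equation}

\begin{lem}\label{lem:filt}
If $\fg$ is a family of symmetries modulo output injection, then $X\cO_k\subset\cO_k$ for all $X\in\cR\fg$ and all $k$.
\end{lem}
\begin{IEEEproof}
For $k=0$ this is projectability. Assume the result for $k$, and take $X\in\fg$, $g\in\cO_k$ and $\alpha\in\cR$. Then
\[
X(\alpha f_jg)=(X\alpha)f_jg+\alpha f_j(Xg)-\alpha[f_j,X]g\in\cO_{k+1},
\]
since $Xg$ and $[f_j,X]g$ lie in $\cO_k$. So $\fg$, and hence $\cR\fg$, preserves $\cO_{k+1}$.
\end{IEEEproof}

The lemma suggests how to find all the symmetries. Define
\begin{equation}\label{eq:algo}
\begin{aligned}
\cJ_0&=\{X: X\cO_k\subset\cO_k\ \text{for}\ 0\le k\le\nu\},\\
\cS_k&=\{X\in\cJ_k:[f_j,X]\in\cJ_k\ \text{for all}\ j\},\qquad \cJ_{k+1}=\cR\cS_k .
\end{aligned}
\end{equation}
By observability, $X\mapsto(Xg_1,\dots,Xg_n)$ is an injective $\cR$-linear map from $\cJ_0$ to $\cO_\nu^n$. Therefore \emph{every submodule of $\cJ_0$ is finitely generated}. Let $\ell$ be the rank of $\cJ_0$, that is, its dimension over the fraction field of $\cR$.

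\begin{lem}\label{lem:algo}
The $\cJ_k$ form a decreasing sequence of modules closed under brackets. Every family of symmetries modulo output injection lies in all of them. If $\cJ_\ell$ is transitive, then $\cJ_{\ell+1}=\cJ_\ell$.
\end{lem}
\begin{IEEEproof}
The module $\cJ_0$ is closed under brackets and consists of projectable fields. If $\cJ_k$ is closed under brackets, so is $\cS_k$ by the Jacobi identity, and so is $\cJ_{k+1}$ by~\eqref{eq:leib}. A family $\fg$ of symmetries lies in $\cJ_0$ by lemma~\ref{lem:filt}. If it lies in $\cJ_k$, then $[f_j,\fg]\subset\cR\fg\subset\cJ_k$, so it lies in $\cS_k\subset\cJ_{k+1}$.

Suppose that $\cJ_\ell$ is transitive. The ranks of $\cJ_0,\dots,\cJ_\ell$ lie between $1$ and $\ell$, so $\cJ_k$ and $\cJ_{k+1}$ have the same rank for some $k<\ell$. The ideal $I=\{\alpha\in\cR:\alpha\cJ_k\subset\cJ_{k+1}\}$ is then non-zero. For $\alpha\in I$, $X\in\cJ_{k+1}$ and $T\in\cJ_k$ we have
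\[
(X\alpha)T=[X,\alpha T]-\alpha[X,T]\in\cJ_{k+1}.
\]
Since $\cJ_{k+1}$ is transitive, $I$ is stable under every $\partial/\partial y_l$. Some derivative of a non-zero analytic germ is a unit, so $I=\cR$. Thus $\cJ_{k+1}=\cJ_k$, and the sequence is constant from there on.
\end{IEEEproof}

\subsection{Characterization of trajectory-independent errors}

\begin{thm}\label{thm:main}
Under the basic assumptions, the following are equivalent.
\begin{itemize}
\item[(a)] The system has a trajectory-independent pre-observer near $x_0$, of some finite dimension.
\item[(b)] It has a finite transitive family $X_1,\dots,X_d$ of symmetries modulo output injection.
\item[(c)] The module $\cJ_\ell$ is transitive.
\end{itemize}
A family of $d$ fields as in (b) gives a pre-observer of dimension $d$.
\end{thm}

The proof of (a)$\Rightarrow$(b) shows that the maps $x\mapsto\eta(z,x)$ themselves generate the symmetries. The Lie algebra obtained in this way may be infinite-dimensional. Observability makes it finite over the functions of the output.

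\begin{IEEEproof}
Lemma~\ref{lem:algo} gives (b)$\Rightarrow$(c). Under (c) we have $\cJ_\ell=\cR\cS_\ell$, so $\cJ_\ell$ is generated by finitely many elements of $\cS_\ell$. They satisfy (b).

\emph{(a)$\Rightarrow$(b).} Use $\eta(0,\cdot)$ to identify the error space with the state space. The error becomes a family of local diffeomorphisms $\varphi_z=\eta(0,\cdot)^{-1}\circ\eta(z,\cdot)$ with $\varphi_0=\mathrm{id}$, and $\Upsilon(\cdot,u)$ becomes a vector field $\Upsilon_u$ on the state space. In (P2), $E(z,\cdot)$ is a local diffeomorphism, because $\varepsilon\circ\eta(z,\cdot)$ is a submersion. Hence
\[
h\circ\varphi_z=E_z\circ h,\qquad E_z=E(0,\cdot)^{-1}\circ E(z,\cdot).
\]
Define the vector fields
\[
V_i^z=(\partial_x\varphi_z)^{-1}\,\partial_{z_i}\varphi_z .
\]
They are projectable, since $V_i^zh=\bigl((E_z')^{-1}\partial_{z_i}E_z\bigr)\circ h$. For every vector field $T$, the pull-back satisfies
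\begin{equation}\label{eq:dz}
\partial_{z_l}(\varphi_z^*T)=[V_l^z,\varphi_z^*T].
\end{equation}
Condition (P3) becomes
\begin{equation}\label{eq:P3}
\varphi_z^*\Upsilon_u=f_u+K_u^z,\qquad K_u^z=\sum_iF_i(z,u,y)\,V_i^z .
\end{equation}
Applying~\eqref{eq:dz} to $T=\Upsilon_u$ eliminates the error equation:
\begin{equation}\label{eq:key}
[V_l^z,f_u]=\partial_{z_l}K_u^z-[V_l^z,K_u^z].
\end{equation}

Expand $V_i^z=\sum_\alpha z^\alpha V_{i,\alpha}$, and let $\fg$ be the real Lie algebra generated by all the $V_{i,\alpha}$. Its elements are projectable, and $\cR\fg$ is closed under brackets by~\eqref{eq:leib}. The Taylor coefficients in $z$ of $K_u^z$ lie in $\cR\fg$. So~\eqref{eq:key} gives $[f_u,V_{l,\alpha}]\in\cR\fg$ for all $l,\alpha$, and the Jacobi identity gives $[f_u,\fg]\subset\cR\fg$. Thus $\fg$ is a family of symmetries modulo output injection. It is transitive, because the $V_{i,0}$ span $\RR^n$ at $x_0$ by (P1). By lemma~\ref{lem:filt}, $\cR\fg$ is a submodule of $\cJ_0$. It is therefore generated by finitely many elements of $\fg$, and these satisfy (b).

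\emph{(b)$\Rightarrow$(a).} Let $\bX$ be the row $(X_1,\dots,X_d)$ and $\theta^i_t$ the flow of $X_i$. It covers a flow $\bar\theta^i_t$ on the output space. By~\eqref{eq:closure}, $[X_i,\bX]=\bX c(y)$ and $[X_i,f_u]=-\bX b(u,y)$ for some matrix $c$ and some column $b$. Hence
\[
\tfrac{d}{dt}\,\theta^{i*}_t\bX=(\theta^{i*}_t\bX)\,c(\bar\theta^i_ty),\qquad
\tfrac{d}{dt}\,\theta^{i*}_tf_u=-(\theta^{i*}_t\bX)\,b(u,\bar\theta^i_ty).
\]
The coefficients of these linear equations depend on $x$ only through $y$. Set $\varphi_z=\theta^1_{z_1}\circ\dots\circ\theta^d_{z_d}$, and let $E_z$ be its projection. Integrating and composing, we get
\[
\varphi_z^*\bX=\bX M(z,y),\qquad \varphi_z^*f_u=f_u+\bX\mu(z,u,y).
\]
The field $V_i^z$ is the pull-back of $X_i$ by $\theta^{i+1}_{z_{i+1}}\circ\dots\circ\theta^d_{z_d}$. So $(V_1^z,\dots,V_d^z)=\bX N(z,y)$, with $N(0,y)$ the identity matrix. For any function $\LL(u,y)\in\RR^d$, put
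\begin{equation}\label{eq:obs}
F(z,u,y)=N(z,y)^{-1}\bigl(\mu(z,u,y)+M(z,y)\LL(u,E_z(y))\bigr).
\end{equation}
Then~\eqref{eq:P3} holds with
\begin{equation}\label{eq:err}
\Upsilon_u=f_u+\bX\LL(u,y).
\end{equation}
By transitivity we can choose $\LL(u,y_0)$, where $y_0=h(x_0)$, so that $\Upsilon_u(x_0)=0$. The error $\eta(z,x)=\varphi_z(x)-x_0$ then satisfies (P1)--(P3).
\end{IEEEproof}

\subsection{A constructive method}\label{sec:method}

\emph{a)} Compute $\cJ_0$. Its defining conditions are linear over $\cR$ and contain no derivative of the unknown field. \emph{b)} Given generators $Z_i$ of $\cJ_k$, find the $X=\sum_i\alpha_i(y)Z_i$ with $[f_j,X]\in\cJ_k$. This is a linear first-order system of partial differential equations for the $\alpha_i(y)$. \emph{c)} Repeat. Within $\ell$ steps either transitivity is lost, and no pre-observer exists, or~\eqref{eq:obs} gives one.

For instance, take $\dot y=v$, $\dot v=v^3-v-y$. Here $\cJ_0$ consists of the fields $X=a\,\partial_y+(b+cv)\partial_v$ with $a,b,c\in\cR$. The coefficients of $v^3$ and $v^2$ in $[f,X]v$ are $-2c$ and $c'-3b$. They must vanish, so $\cJ_1\subset\cR\partial_y$, and the answer is negative. This example also shows that (P2) cannot be dropped from theorem~\ref{thm:main}. The linearization at the origin is stable and observable, so~\cite{KK} provides an observer with a linear error equation.

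Condition (P2) is, however, forced by a free gain. Assume (P1), and define $\varphi_z$ and $V_i^z$ as above. Fix $w\in\RR^d$ such that $V=\sum_i w_iV_i^0$ does not vanish at $x_0$. Suppose that for each $\psi\in\cR$ with $\psi(y_0)=0$ there are two systems $F$ satisfying (P3) for this $\eta$, whose difference at $z=0$ is $\psi(y)w$. By~\eqref{eq:P3} their error equations differ by $\psi V$. By~\eqref{eq:P3} again, the restriction of $(\psi\circ\varphi_z)\,\varphi_z^*V$ to a level set of $h$ lies in the real span of the $d$ fields $V_i^z$. Take $\psi=(y_l-y_{0,l})^k$ for $k=1,\dots,d+1$. A non-zero polynomial in $y_l\circ\varphi_z$ then vanishes on the level set, so $y_l\circ\varphi_z$ is constant on it. This is (P2).

\subsection{Local convergence}

Let $C=dh(x_0)$.

\begin{thm}\label{thm:poles}
Assume the equivalent conditions of theorem~\ref{thm:main}. There are a state error $\eta$ and matrices $A(u)$ with the following properties.
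\begin{itemize}
\item For every $n\times p$ gain $L(u)$, some trajectory-independent pre-observer with error $\eta$ has linearized error matrix $A(u)+L(u)C$.
\item If the system is observable with the single constant input $u$, then the pair $(A(u),C)$ is observable.
\end{itemize}
Moreover, a pre-observer with $\Upsilon$ independent of $u$ exists if and only if $f_u-f_{u'}\in\cJ_\ell$ for all $u,u'$. In that case the poles of the equation $\dot\eta=\Upsilon(\eta)$ can be assigned arbitrarily.
\end{thm}
\begin{IEEEproof}
Take for $\bX$ generators of $\cJ_\ell$ that lie in $\cS_\ell$, and let $P$ be a right inverse of $\bX(x_0)$. In~\eqref{eq:err} choose $\LL(u,y)=P\bigl(L(u)(y-y_0)-f_u(x_0)\bigr)$. This gives the first property, where $A(u)$ is the Jacobian matrix at $x_0$ of $\Upsilon^0_u=f_u-\bX Pf_u(x_0)$.

Let $\cO_k^u$ be the filtration built from $f_u$ alone. By lemma~\ref{lem:filt} the $X_i$ preserve it, so it is also the filtration built from $\Upsilon_u^0$. Since $\Upsilon^0_u(x_0)=0$, induction shows that the differentials at $x_0$ of the elements of $\cO_k^u$ lie in the row span of $C,CA(u),\dots,CA(u)^k$. In the ring of all analytic germs at $x_0$, consider the ideal generated by the Jacobian determinants of $n$-tuples from $\cO^u_k$. It is non-zero for large $k$. Taking Lie derivatives of $dg_1\wedge\dots\wedge dg_n$ shows that it is stable under the $X_i$. These span the tangent space, so the ideal contains $1$. Thus the differentials span at $x_0$, and $(A(u),C)$ is observable.

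If $\Upsilon$ does not depend on $u$, then~\eqref{eq:P3} at $z=0$ and lemma~\ref{lem:algo} give $f_u-f_{u'}\in\cJ_\ell$. Conversely, write $f_u-f_{u_1}=\bX\lambda(u,y)$ and use the gain $\LL(u_1,y)-\lambda(u,y)$. Then $\Upsilon_u=\Upsilon_{u_1}$ for all $u$. Also $\cO_k^{u_1}=\cO_k$ by lemma~\ref{lem:filt}, so $(A(u_1),C)$ is observable.
\end{IEEEproof}

In the last case, stable poles give exponential convergence with the same rate and the same basin for all inputs and trajectories, as long as $(z,x)$ stays in the domain of the construction. The observers~\eqref{eq:obsG} and~\eqref{eq:obsQ} below are given by global formulas.

\subsection{Full-order observers and Lie groups}

The observers of~\cite{BMR} have $d=n$ and inject their corrections along an invariant frame. This notion makes sense without a group. Call $w_1(z,y),\dots,w_n(z,y)\in\RR^n$ an \emph{invariant frame} if these vectors are independent and $\partial_z\eta\;w_i(z,h(x))=\Lambda_i(\eta)$ for some fields $\Lambda_i$. On a Lie group with identity $e$, we write translations of tangent vectors as products.

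\begin{thm}\label{thm:full}
Under the basic assumptions, the following are equivalent.
\begin{itemize}
\item[(a$'$)] There is a trajectory-independent pre-observer with $d=n$ and an invariant frame.
\item[(b$'$)] Condition (b) holds with $d=n$.
\item[(c$'$)] There is a frame $\xi_1,\dots,\xi_{n-p}$ of $\ker dh$ such that, in the real Lie algebra generated by the $\xi_a$ and the $[f_j,\xi_a]$, only the zero field vanishes at $x_0$.
\item[(d$'$)] Locally, the state space is a Lie group $G$ with $x_0=e$, the output is the coset $y=xH$ of a local Lie subgroup $H$, and
\begin{equation}\label{eq:Haffine}
f_u(xk)=f_u(x)k+xf_u(k)-xf_u(e)k\qquad\text{for } x\in G,\ k\in H.
\end{equation}
\end{itemize}
\end{thm}

For $G=\RR^n$, identity~\eqref{eq:Haffine} says that $f_u(x)=A(u)x+\beta(u,y)$ with a linear output. This is the normal form of~\cite{KI,KR}, with $A$ allowed to depend on the input. If~\eqref{eq:Haffine} is required for all $k\in G$, it is the definition of a group-affine system in~\cite{BB}.

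\begin{IEEEproof}
\emph{(a$'$)$\Rightarrow$(b$'$).} Keep the notation of the proof of theorem~\ref{thm:main}. We have $\varphi_z^*\Lambda_i=\sum_lw_i^l(z,y)V_l^z$, so the $\Lambda_i$ are projectable. For fixed $x$, the map $z\mapsto\varphi_z(x)$ sends the frame $w_i(\cdot,h(x))$ to the frame $\Lambda_i$. At the point $x$, the structure functions of the $\Lambda_i$ are therefore those of the $w_i(\cdot,h(x))$ at $z=0$. They depend only on $y$, so the module $\cJ$ generated by the $\Lambda_i$ is closed under brackets. By~\eqref{eq:dz} and induction on the order, all Taylor coefficients of $\varphi_z^*\Lambda_i$ and of $V_l^z$ lie in $\cJ$. Hence $\cR\fg=\cJ$, and this module is generated by the $n$ elements $V_{i,0}$ of $\fg$.

\emph{(b$'$)$\Rightarrow$(c$'$).} The $X_i$ form a frame of projectable fields, so $D_{X_i}\xi=[X_i,\xi]$ defines a connection on the bundle $\ker dh$. Its curvature is
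\[
[[X_i,X_l],\xi]-\sum_kc_{il}^k[X_k,\xi]=-\sum_k(\xi c_{il}^k)X_k=0 .
\]
Let $\xi_a$ be a parallel frame. Each $\xi_a$ annihilates $\cR$ and commutes with the $X_i$, so it commutes with the module that they generate. Then $[X_i,[f_j,\xi_a]]=[[X_i,f_j],\xi_a]=0$. Thus the Lie algebra in (c$'$) commutes with the frame $X_i$. A field that commutes with a frame and vanishes at $x_0$ is zero.

\emph{(c$'$)$\Rightarrow$(d$'$).} The Lie algebra in (c$'$) has dimension $r\le n$. It integrates to a locally free right action of a Lie group $K$. A transversal to the orbits identifies a neighborhood of $x_0$ with a neighborhood of $e$ in $G=K\times\RR^{n-r}$, and the algebra consists of left-invariant fields. Each $[\xi_a,\xi_b]$ is left-invariant and lies in $\ker dh$, so the $\xi_a$ span a subalgebra. The cosets of the corresponding subgroup $H$ are the level sets of $h$. For $\xi$ in this subalgebra, $[\xi,f_u]$ is left-invariant. The flow of $\xi$ consists of right translations, which preserve the space of left-invariant fields. Integrating, $x\mapsto f_u(xk)k^{-1}-f_u(x)$ is left-invariant for $k\in H$. This is~\eqref{eq:Haffine}.

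\emph{(d$'$)$\Rightarrow$(a$'$).} Take $z=\hat x\in G$, $\eta=\hat x^{-1}x$, $E=\hat x^{-1}y$ and a left-invariant frame $w_i$. Let $\LL(u,E)\in T_eG$ vanish at $E=H$, and set
\begin{equation}\label{eq:obsG}
\dot{\hat x}=\bigl(f_u(s)-\hat xf_u(\hat x^{-1}s)\bigr)s^{-1}\hat x+\hat x\bigl(f_u(e)-\LL(u,\hat x^{-1}y)\bigr),
\end{equation}
where $s$ is any element of the measured coset $y$. By~\eqref{eq:Haffine}, replacing $s$ with $sk$ multiplies the first bracket by $k$ on the right. So the choice of $s$ does not matter. With $s=x$ we obtain
\[
\dot\eta=f_u(\eta)-f_u(e)\eta+\LL(u,\eta H)\eta ,
\]
which is (P3). The other conditions are immediate.
\end{IEEEproof}

\section{Examples}\label{sec:examples}

\subsection{Attitude with a biased gyro}

Write $a^\times$ for the matrix of $b\mapsto a\times b$, and consider
\[
\dot R=R(\omega-b)^\times,\qquad\dot b=0,\qquad y=R\in SO(3),
\]
with input $\omega$. Identity~\eqref{eq:Haffine} holds for the direct product $G=SO(3)\times\RR^3$ and $H=\RR^3$. With $\tilde R=\hat R^TR$, and with $\LL=((\omega-\tilde R\omega)^\times,0)$ plus a correction term, formula~\eqref{eq:obsG} reads
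\[
\dot{\hat R}=\hat R\bigl(\tilde R(\omega-\hat b)+\LL_1(\tilde R)\bigr)^\times,\qquad\dot{\hat b}=\LL_2(\tilde R).
\]
This is the form of the direct complementary filter of~\cite{MHP}.

Neither earlier theory contains this system. The group-affine fields of a Lie group form a finite-dimensional Lie algebra. Here, bracketing $k$ times the drift with the first input field gives the field $\dot R=\pm R((b^\times)^ke_1)^\times$, and these are linearly independent. So the system is not group-affine for any group law. For $\omega=0$ its outputs are the geodesics of the bi-invariant metric. In Krener--Isidori coordinates $\ddot y$ would be affine in $\dot y$, and that metric would be flat, which it is not.

\subsection{Mechanical systems with measured positions}

Let $Q$ be a connected, complete, analytic Riemannian manifold, with curvature tensor $\Rm$ of type $(0,4)$. As in~\cite{AR}, consider
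\begin{equation}\label{eq:mech}
\dot q=v,\qquad\nabla_{\dot q}v=P(q,u),\qquad y=q .
\end{equation}
The known forces $P(\cdot,u)$ are analytic and span a finite-dimensional space. Existence of a pre-observer is a local question, so we pass to the universal cover. By de Rham's theorem $Q=\RR^k\times Q'$, where $Q'$ has no Euclidean factor. We use the following fact~\cite[Ch.~VI, \S3 and \S6]{KN}: every locally defined infinitesimal affine transformation of $Q$ is the sum of an affine field of $\RR^k$ and a Killing field of $Q'$.

\paragraph{The symmetries}
Suppose that (b) holds at a rest state $(q_0,0)$, and let $\cJ$ be the module generated by the $X_i$. Denote horizontal and vertical lifts by the superscripts $H$ and $V$. Then $f_u=S+P^V$, where $S$ is the geodesic spray. The module $\cO_1$ consists of the functions affine in $v$. By lemma~\ref{lem:filt}, each $X\in\cJ$ has the form
\[
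X=a^H+(Bv)^V+b^V,
\]
where $a,b$ are vector fields on $Q$ and $B$ is a field of endomorphisms. Under dilations of $v$, the field $X^0=a^H+(Bv)^V$ is homogeneous of degree $0$, the fields $b^V$ and $P^V$ have degree $-1$, and $S$ has degree $1$.

Let $X$ be one of the $X_i$. Since $[f_u,X]\in\cJ$, its part $[S,X^0]$ of degree $1$ vanishes. This means that $B=\nabla a$ and that $a$ is an infinitesimal affine transformation. The part of degree $0$ is
\begin{equation}\label{eq:Sb}
[S,b^V]=-b^H+(\nabla_vb)^V .
\end{equation}

\paragraph{The curvature condition}
Let $T$ be either $\Rm$ or the pull-back $g'$ of the metric of $Q'$. The Lie derivative is $L_aT=\nabla_aT-(\nabla a)\cdot T$, where the dot is the natural action of endomorphisms on tensors. By the fact quoted above, each $X_i$ satisfies
\[
\nabla_aT-B\cdot T=0 .
\]
This condition is $\cR$-linear, so it holds on all of $\cJ$. Applied to $[f_u,X_i]$, it gives $\nabla_bT+(\nabla b)\cdot T=0$ by~\eqref{eq:Sb}. Equivalently,
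\[
L_bT=2\nabla_bT .
\]
Since $g'$ is parallel, $L_bg'=0$. Hence $b$ projects to a Killing field of $Q'$, and $L_b\Rm=0$. Taking $T=\Rm$, we obtain $\nabla_b\Rm=0$. By transitivity at $(q_0,0)$, the fields $b$ span the tangent spaces near $q_0$. So $\nabla\Rm=0$ near $q_0$, and everywhere by analyticity.

\paragraph{The observer}
Conversely, let $Q$ be a symmetric space. For a Killing field $\alpha$, let $\alpha^q$ be the Killing field with the same value at $q$ and the opposite covariant derivative there. For $w\in T_qQ$, let $w^\sharp$ be the Killing field with value $w$ and zero covariant derivative at $q$. Both are provided by the geodesic symmetry at $q$.

The observer state is a pair $(k,\alpha)$, where $k$ is an isometry and $\alpha$ is a Killing field. Fix $c_1,c_2>0$ and a function $U$ with a critical point $o$. Put $W=\grad(U\circ k^{-1})(q)$ and
\begin{equation}\label{eq:obsQ}
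\dot k\,k^{-1}=\alpha^q+c_1W^\sharp,\qquad
\dot\alpha=\bigl(P(q,u)-\nabla_{\alpha(q)}\alpha+c_2W\bigr)^\sharp .
\end{equation}
Let $w=v-\alpha(q)$. The error is $\tilde q=k^{-1}q$, $\tilde v=k^{-1}_*w$, and zero error corresponds to $(o,0)$. Write $\beta=\dot kk^{-1}$, and let $D_t$ be the covariant derivative. Then
\[
\dot{\tilde q}=k_*^{-1}(v-\beta(q)),\qquad D_t\tilde v=k_*^{-1}(D_tw-\nabla_w\beta).
\]
By~\eqref{eq:obsQ}, $D_tw=-c_2W-\nabla_w\alpha$ and $\nabla_w\beta=-\nabla_w\alpha$. Therefore
\begin{equation}\label{eq:errQ}
\dot{\tilde q}=\tilde v-c_1\grad U(\tilde q),\qquad D_t\tilde v=-c_2\grad U(\tilde q).
\end{equation}
Conditions (P1)--(P3) hold, with output error $k^{-1}q$. This proves the following.

\begin{thm}\label{thm:mech}
System~\eqref{eq:mech} has a trajectory-independent pre-observer near a rest state if and only if $\nabla\Rm=0$. In that case it has one near every state, with error equation~\eqref{eq:errQ}.
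\end{thm}

For example, the spherical pendulum has such an observer, whereas a rigid body with unequal moments of inertia has none. Along~\eqref{eq:errQ}, the function $\frac12|\tilde v|^2+c_2U$ has derivative $-c_1c_2|\grad U|^2$. By LaSalle's principle, the error converges globally on a simply connected symmetric space of non-positive curvature, with $U=\frac12\mathrm{dist}(o,\cdot)^2$. It converges almost globally on a sphere, with $U(q)=1-o\cdot q$.

\subsection{Inertial navigation}

\subsubsection{Position aiding with biased sensors}
Consider
\begin{equation}\label{eq:ins}
\dot y=v,\qquad\dot v=R(a-b_a)+\mathbf g,\qquad\dot R=R(\omega-b)^\times,\qquad\dot b=0,\qquad\dot b_a=0 .
\end{equation}
The position $y$ is measured, $\mathbf g$ is constant, and the inputs $(a,\omega)$ range over an open set. These equations are known not to be group-affine~\cite{Barrau}, and several symmetries have been proposed to reduce the dependence of the error on the state~\cite{Forn}. We show that this dependence cannot be removed.

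Let $f_0$ be the drift and $A_i=(Re_i)\cdot\partial_v$ the accelerometer fields. The Lie derivatives of the output include $v$, $R$, $Rb_a$ and $Rb^\times$, so the system is observable. The module $\cO_1$ is generated by $1$ and the components of $v$. Suppose that (b) holds, let $\cJ$ be the module generated by the $X_i$, and let $X$ be one of the $X_i$.

\paragraph{Action on the attitude}
By lemma~\ref{lem:filt}, $Xv=M(y)v+\beta(y)$ and $[A_i,X]v\in\cO_1$. From $X(Re_i)=A_iXv-[A_i,X]v$ we get $XR=M(y)R+N(y,v)$. The matrix $(XR)R^T=M+NR^T$ is skew, and by analyticity this holds for all $R\in SO(3)$. Averaging over $R$ shows that $M$ is skew. Then $\operatorname{tr}(NR^T)=0$ for all $R$, so $N=0$. By $\cR$-linearity, every element of $\cJ$ maps $R$ to $M(y)R$ for some skew $M$.

\paragraph{Action on the gyro bias}
Apply this conclusion to $[f_0,X]$. Since
\[
[f_0,X]R=(v\cdot\partial_yM)R+R(Xb)^\times,
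\]
we find $Xb=R^T\mu(y,v)$ for some $\mu$. Again, every element of $\cJ$ has this property. But
\[
[f_0,X]b=b\times R^T\mu+R^Tf_0\mu ,
\]
and $f_0\mu$ does not depend on $b$. The left side does not depend on $b$ either, so $\mu=0$. Thus $X_ib=0$ for all $i$, which contradicts transitivity. Theorem~\ref{thm:main} gives the following.

\begin{thm}\label{thm:nogo}
System~\eqref{eq:ins}, with or without the accelerometer bias $b_a$, has no trajectory-independent pre-observer of any finite dimension near any state.
\end{thm}

\subsubsection{Velocity aiding and almost global convergence}
Without biases, the velocity-aided observer of~\cite{BMR} has an error equation independent of the trajectory and of the inputs. Its constant gains $M_{12},M_{21},N_{11},N_{22},N_{33},\lambda$ are chosen to make the linearization stable. The authors conjecture that it then converges almost globally.

Let $R$ be the rotation $x\mapsto\eta_q*x*\eta_q^{-1}$ defined by their quaternion error. Let $E=E_v/g$ be their invariant velocity error divided by the gravity constant. Put $r=Re_3$, $\Gamma_1=2gM_{21}$, $\Gamma_2=2gM_{12}$, $N_i=N_{ii}$ and $N=\operatorname{diag}(N_1,N_2,N_3)$. Their error equation is
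\begin{equation}\label{eq:nav}
\begin{aligned}
\dot R&=\Omega^\times R,\qquad \dot E=\Omega\times E-NE+e_3-r,\\
\Omega&=\bigl(-\Gamma_2E_2,\ \Gamma_1E_1,\ -2\lambda\,e_3\cdot(B\times RB)\bigr),
\end{aligned}
\end{equation}
where $B$ is the magnetic field. If the gains are positive and $B$ is not vertical, the linearization at $(I,0)$ is stable. The subscript $h$ denotes horizontal components.

\paragraph{Axisymmetric gains}
Let $\Gamma_1=\Gamma_2=\Gamma$, $N_1=N_2$ and $\Gamma\le N_1N_3$. The simulation gains of~\cite{BMR} are $\Gamma=8$, $N_1=4$, $N_3=2$, so they qualify. We use the Lyapunov function of Hua, Martin and Hamel~\cite{HMH} with one coefficient changed; see also~\cite{BBCC} for $N_1=N_3$. Their condition is $\Gamma\le(N_1-N_3)N_3$, which excludes these gains.

With $s=1-r_3$, we have
\[
\dot s=\Gamma E_h\cdot r_h,\qquad \dot E_3=-\Gamma|E_h|^2-N_3E_3+s .
\]
The term in $\Omega$ does not contribute to the derivatives of $|E|^2$ and $E\cdot r$. Hence
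\[
V=\frac{N_3}2|E|^2+E\cdot(r-e_3)+\frac{N_1+N_3}{\Gamma}\,s
\]
satisfies
\[
\dot V=-(N_1N_3-\Gamma)|E_h|^2-(N_3E_3-s)^2-|r_h|^2 .
\]
The function $V$ is proper. When $r_h=0$ we have $\dot r_h=\pm\Gamma E_h$. By LaSalle's principle, each limit set therefore lies in one of the two circles $\{r=\pm e_3,\ E=se_3/N_3\}$. On each circle, the angle $\psi$ from $B_h$ to $(RB)_h$ obeys $\dot\psi=-2\lambda|B_h|^2\sin\psi$. A limit set is internally chain transitive, so it is one of the four equilibria.

The equilibria with $\psi=\pi$ have a positive eigenvalue along their circle. At $r=-e_3$, the linearization in $(r_h,E_h)$ is autonomous and consists of two $2\times2$ blocks of determinant $-\Gamma$, so it also has a positive eigenvalue. By the center-stable manifold theorem, the three equilibria other than $(I,0)$ attract a set of measure zero.

\paragraph{A counterexample}
Take
\[
\Gamma_1=\tfrac12,\quad\Gamma_2=\tfrac32,\quad N_1=N_2=\tfrac12,\quad N_3=1,\quad B=(\kappa^{-2},0,1),\quad 2\lambda=\kappa^3 ,
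\]
with $\kappa$ large. Then $\Omega_3=-\kappa r_2-R_{21}/\kappa$. In the region $r_3>0$, put $\rho=\kappa r_h$ and $\xi=\kappa E$. Equation~\eqref{eq:nav} gives
\begin{align*}
\dot\rho_1&=\tfrac12\xi_1+\rho_2^2, & \dot\rho_2&=\tfrac32\xi_2-\rho_1\rho_2,\\
\dot\xi_1&=\rho_2\xi_2-\tfrac12\xi_1-\rho_1, & \dot\xi_2&=-\rho_2\xi_1-\tfrac12\xi_2-\rho_2, & \dot\xi_3&=-\xi_3,
\end{align*}
up to terms $O(1/\kappa)$. These terms are uniform for bounded $(\rho,\xi)$ and for all values of the remaining angle of $R$. The limit system has the equilibrium $\rho=(3,1)$, $\xi=(-2,2,0)$. Its characteristic polynomial there is
\[
(\zeta+1)\bigl(\zeta^4+4\zeta^3+\tfrac{21}4\zeta^2+\tfrac{43}4\zeta+\tfrac12\bigr).
\]
This polynomial is Hurwitz, since its coefficients are positive and $\frac{43}4\bigl(21-\frac{43}4\bigr)>8$. Choose a small Lyapunov ellipsoid around the equilibrium, on which $\rho_2>\frac12$. The limit field points strictly inward on its boundary, so the same is true of~\eqref{eq:nav} for large $\kappa$. A non-empty open set of initial errors therefore satisfies $r_2>1/(2\kappa)$ for all time. We have proved the following.

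\begin{thm}\label{thm:conj}
The velocity-aided observer of~\cite{BMR} converges almost globally if $B$ is not vertical and its gains are positive with $M_{12}=M_{21}$, $N_{11}=N_{22}$ and $2gM_{12}\le N_{11}N_{33}$. This includes the gains simulated there. Stability of the linearization alone is not sufficient: for some non-vertical $B$ and some positive gains, an open set of initial errors does not converge.
\end{thm}

\section{Conclusion}

For observable analytic systems, a trajectory-independent error in the sense of definition~\ref{def:obs} is equivalent to a transitive family of symmetries modulo output injection. The sequence~\eqref{eq:algo} either finds these symmetries or proves that they do not exist. Linearization by output injection and invariant observer design on Lie groups are two cases of this one construction.

The result has the following limits.
\begin{itemize}
\item The characterization is local. Theorem~\ref{thm:conj} shows that even a global, trajectory-independent and locally stable error equation need not converge almost globally.
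\item The error has the dimension of the state, and its equation does not contain $y$. A design based on immersion in a larger system is covered only by applying the theorems to that larger system.
\item For $d=n$ the symmetries can be chosen to form a Lie algebra. For $d>n$ we obtain relations with coefficients depending on $y$, and we do not know whether a finite-dimensional real Lie algebra can always be chosen.
\end{itemize}

\end{document}
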